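\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\ab}{\mathrm{ab}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
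\newtheorem{defn}[thm]{Definition}

\title[Rarity of pseudo-null Iwasawa modules]
{A short proof of the rarity of pseudo-null Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa modules, pseudo-nullity, free pro-$p$ groups, capitulation}

\begin{document}

\begin{abstract}
We give a short proof of Kataoka's criterion for the pseudo-nullity of the $S$-ramified Iwasawa module of a $p$-adic Lie extension of a totally real field.
It combines elementary pro-$p$ group theory with two textbook facts on the mod $p$ cohomology of number fields.
We also prove his criterion for CM-fields, using capitulation of ideal classes and Kida's formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about an Iwasawa module is whether it is pseudo-null.
Greenberg \cite[Conjecture 3.5]{Gre01} predicts a positive answer for the unramified Iwasawa module over the compositum of all $\Z_p$-extensions of a number field.
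Over non-commutative $p$-adic Lie extensions the answer is frequently negative, as Hachimori--Sharifi \cite{HS05} discovered by studying CM-fields with $\mu = 0$.

Kataoka \cite{Kat24} settled the question, with no hypothesis on $\mu$ or on torsion in the Galois group, for two families of modules.
These are the $S$-ramified modules of totally real fields and the minus parts of the unramified modules of CM-fields.
The purpose of this paper is to give simpler proofs of both of his theorems, in their full generality.

\subsection{Main theorem for totally real fields}\label{ss:intro_real}

Fix an odd prime $p$ and a totally real number field $F$, and write $K$ for the cyclotomic $\Z_p$-extension of $F$.
We consider a Galois extension $L/F$ such that
\begin{itemize}
\item $\cG = \Gal(L/F)$ is a pro-$p$ group and a $p$-adic Lie group;
\item $L$ contains $K$, and only finitely many primes of $F$ ramify in $L$.
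\end{itemize}
Put $\cH = \Gal(L/K)$, $\Gamma = \Gal(K/F)$, and $\Lambda = \Z_p[[\cG]]$.

Fix a finite set $S$ of finite primes of $F$ containing the set $S_p$ of primes above $p$.
For $E = K$ or $L$, let $M_S(E)$ be the maximal abelian pro-$p$ extension of $E$ unramified outside $S$, and put $X_S(E) = \Gal(M_S(E)/E)$.
The criterion involves the following data:
\begin{itemize}
\item the Iwasawa invariants $\lambda_S$ and $\mu_S$ of the torsion $\Z_p[[\Gamma]]$-module $X_S(K)$;
\item the finite set $S_{\ram}^S$ of primes of $K$, not above $S$, that ramify in $L$.
\end{itemize}

\begin{thm}[{Kataoka \cite[Theorem 1.1]{Kat24}}]\label{thm:main}
For $X_S(L)$ to be pseudo-null over $\Lambda$, it is necessary and sufficient that $\mu_S = 0$ and that we are in one of the following two cases:
\begin{itemize}
\item[(i)] $\dim \cG = 1$, $\lambda_S = 0$, and $\# S_{\ram}^S \leq 1$;
\item[(ii)] $\dim \cG = 2$ and $\lambda_S + \# S_{\ram}^S = 1$.
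\end{itemize}
\end{thm}

\subsection{Main theorem for CM-fields}\label{ss:intro_CM}

With $L/F$ as above, let $\cF$ be a totally imaginary quadratic extension of $F$, and put $\cK = K\cF$ and $\cL = L\cF$.
We identify $\Gal(\cL/\cF)$ with $\cG$.
For a field $E$ between $\cF$ and $\cL$, let $X(E)$ be the Galois group of its maximal unramified abelian pro-$p$ extension, and let $X(E)^-$ be the part on which complex conjugation acts by $-1$.
Now the data are:
\begin{itemize}
\item the Iwasawa invariants $\lambda^-$ and $\mu^-$ of the torsion $\Z_p[[\Gamma]]$-module $X(\cK)^-$;
\item the set $S_{\ram}^-$ of primes of $K$, not above $p$, that ramify in $L$ and split in $\cK$;
\item the number $\delta$, which is $1$ if $\cF$ contains a primitive $p$-th root of unity and $0$ if not.
\end{itemize}

\begin{thm}[{Kataoka \cite[Theorem 1.2]{Kat24}}]\label{thm:main_CM}
For $X(\cL)^-$ to be pseudo-null over $\Lambda$, it is necessary and sufficient that $\mu^- = 0$ and that we are in one of the following three cases:
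\begin{itemize}
\item[(i)] $\delta = 1$, $\dim \cG = 1$, $\lambda^- = 0$, and $\# S_{\ram}^- \leq 1$;
\item[(ii)] $\delta = 1$, $\dim \cG = 2$, and $\lambda^- + \# S_{\ram}^- = 1$;
\item[(iii)] $\delta = 0$, $\lambda^- = 0$, and $\# S_{\ram}^- = 0$.
\end{itemize}
\end{thm}

\subsection{The idea of the proof}\label{ss:idea}

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{Kat24}.
It constructs a modified Tate sequence from the perfectness and global duality of Iwasawa cohomology complexes over $\Lambda$.
A case-by-case homological analysis then restricts when the last term of that sequence can have projective dimension at most one.
A descent argument deals with the surviving cases.

We work instead with the non-abelian Galois group whose abelianization is $X_S(L)$.
There are two steps.

First, pseudo-nullity forces $X_S(L) = 0$.
For this we may shrink $\cG$ until it is torsion-free.
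After that, adding the ramified primes to $S$ does not change $X_S(L)$, and a count of generators and relations finishes the step.

Second, when $\mu_S = 0$, the group $\cH$ is a quotient of a free pro-$p$ group of rank $\lambda_S + \# S_{\ram}^S$.
The equation $X_S(L) = 0$ says that the only relations are powers of inertia generators, and these generators belong to a basis.
A free product of two groups of order $p$ is too large to be a quotient of a $p$-adic Lie group, so the rank must be at most one.
Both directions of the theorem can then be read off at once.

The individual tools are not new.
The reduction to $X_S(L) = 0$ is also the first step in \cite{Kat24}, and our splitting argument is the one in \cite[Proposition 2.3]{Kat24}.
The study of Iwasawa modules through group presentations goes back to Nguyen Quang Do and Jannsen \cite{Jan89}.
Ochi and Venjakob used it to exclude pseudo-null submodules when $L/F$ is unramified outside $S$ (see \cite[Theorem 4.5]{Ven03a}).
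The freeness in the second step is essentially due to Iwasawa, and we include its proof.
For closely related uses of the count of generators and relations, see Hillman--Schmidt \cite{HiS08} and Lim--Maire \cite[Theorem A]{LM23}; the latter bound by two the dimension of certain analytic Galois groups with restricted ramification.

For Theorem \ref{thm:main_CM}, the main point is that pseudo-nullity implies $\mu^- = 0$.
We show this directly: pseudo-nullity makes ideal classes capitulate, while very few minus classes can do so.
The rest follows from Kida's formula by the method of \cite{HS05}.

\section{Preliminaries}\label{sec:alg}

This section contains the algebra needed for Theorem \ref{thm:main}.
Generators of profinite groups are always meant topologically.
We use the following standard properties of a pro-$p$, $p$-adic Lie group $\cG$ (see \cite{DDMS}):
\begin{itemize}
\item $\cG$ has finite rank: there is an integer $\rk \cG$ such that every closed subgroup can be generated by $\rk \cG$ elements.
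\item $\cG$ has an open normal uniform subgroup, and $\Lambda = \Z_p[[\cG]]$ is noetherian.
\item If $\cG$ is uniform, then it is torsion-free and $\Lambda$ is a domain.
The skew field of fractions of $\Lambda$ then defines an additive rank, and a finitely generated module $M$ has rank zero exactly when $\Hom_{\Lambda}(M, \Lambda) = 0$.
\end{itemize}

\begin{defn}[{\cite{Ven02}, \cite{HS05}}]
We call a finitely generated $\Lambda$-module $M$ pseudo-null when $\Hom_{\Lambda}(M, \Lambda) = \Ext^1_{\Lambda}(M, \Lambda) = 0$.
\end{defn}

This condition is unchanged when $\cG$ is replaced by an open subgroup \cite[Lemma 2.3]{Jan89}.

\begin{lem}\label{lem:Fox}
Suppose $\cG = \Pi/N$, where $\Pi$ is a pro-$p$ group with $d$ generators and $r$ relations.
Then there is a complex of $\Lambda$-modules
\[
\Lambda^r \xrightarrow{\ \alpha\ } \Lambda^d \xrightarrow{\ \beta\ } \Lambda
\]
such that $\Imag \beta$ is the augmentation ideal and $\Ker \beta/\Imag \alpha \simeq N^{\ab}$.
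\end{lem}

\begin{proof}
The presentation gives the Fox--Lyndon exact sequence \cite[Chap.~V, \S 6]{NSW08}
\[
\Z_p[[\Pi]]^r \to \Z_p[[\Pi]]^d \to \Z_p[[\Pi]] \to \Z_p \to 0.
\]
It also begins a projective resolution of $\Z_p$ by compact $\Z_p[[N]]$-modules.
Take $N$-coinvariants and use $H_1(N, \Z_p) = N^{\ab}$.
\end{proof}

\begin{lem}\label{lem:free_prod}
The pro-$p$ group $P = \langle a, b \mid a^p = b^p = 1 \rangle$ does not have finite rank.
\end{lem}

\begin{proof}
The group $P$ is the pro-$p$ completion of the free product $\Z/p * \Z/p$.
The kernel of $\Z/p * \Z/p \to \Z/p \times \Z/p$ is free on $(p-1)^2 > 1$ generators \cite[I, \S 1.3, Proposition 4]{Ser80}.
As this kernel is normal of $p$-power index, its pro-$p$ completion is an open subgroup of $P$.
By Schreier's formula, the open subgroups of this free pro-$p$ group need arbitrarily many generators.
\end{proof}

\section{Results for totally real fields}\label{sec:real}

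This section proves Theorem \ref{thm:main}, in the notation of \S \ref{ss:intro_real}.
We abbreviate $H^i(-, \F_p)$ to $H^i(-)$ and write $h^i(-)$ for its dimension.

\subsection{Rephrasing the problem}\label{ss:rephrase}

For a finite set $\Sigma \supset S_p$ of finite primes of $F$, let $F_{\Sigma}$ be the maximal pro-$p$ extension of $F$ unramified outside $\Sigma$.
Put
\[
\Pi_{\Sigma} = \Gal(F_{\Sigma}/F), \qquad \Phi_{\Sigma} = \Gal(F_{\Sigma}/K).
\]
Our global arithmetic input consists of two facts, valid since $F$ is totally real and $p$ is odd:
\begin{gather}
h^2(\Pi_{\Sigma}) = h^1(\Pi_{\Sigma}) - 1 < \infty, \label{eq:Euler}\\
H^2(\Pi_{\Sigma}) \to \bigoplus_{v \in \Sigma} H^2(F_v) \ \text{ is surjective}. \label{eq:PT}
\end{gather}
The first is Tate's Euler characteristic formula.
The second is the end of the Poitou--Tate sequence, where the cokernel is dual to the group of $p$-th roots of unity in $F$.
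See \cite[(8.7.5), (8.6.10), and (10.4.8)]{NSW08}.

From now on $\Sigma$ is the union of $S$ and the set of primes that ramify in $L/F$.
The primes of $K$ above $\Sigma \setminus S$ are then exactly those of $S_{\ram}^S$, and $M_S(L) \subset F_{\Sigma}$.
Put $N = \Gal(F_{\Sigma}/L)$, so that $\cG = \Pi_{\Sigma}/N$ and $\cH = \Phi_{\Sigma}/N$.

For each $v \in S_{\ram}^S$, choose an inertia group $T_v \subset \Phi_{\Sigma}$ above $v$.
The ramification is tame, so $T_v$ is generated by a single element $\tau_v$.
Since $v$ ramifies in $L$, the subgroup $T_v \cap N$ of $T_v$ is proper, that is,
\begin{equation}\label{eq:proper}
T_v \cap N \subset \langle \tau_v^p \rangle.
\end{equation}
The inertia subgroups of $N$ at the primes above $\Sigma \setminus S$ are the $\Phi_{\Sigma}$-conjugates of the groups $T_v \cap N$.
Let $N_0$ be the closed subgroup that they generate.
By the definition of $X_S(L)$, and because a non-trivial pro-$p$ group has non-trivial abelianization, we have
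\begin{equation}\label{eq:X}
X_S(L) = (N/N_0)^{\ab}, \qquad \text{and} \qquad X_S(L) = 0 \iff N = N_0.
\end{equation}

\subsection{Two propositions}

\begin{prop}\label{prop:vanish}
If $X_S(L)$ is pseudo-null, then it is zero.
\end{prop}

\begin{proof}
Replacing $F$ by a finite extension inside $L$, and $S$ by the primes above it, changes neither $X_S(L)$ nor its pseudo-nullity.
So we may assume that $\cG$ is uniform, and form $\Sigma$, $N$, and $N_0$ over this new base field.
For $v \in S_{\ram}^S$, the image of $T_v$ in $\cG$ is non-trivial, hence infinite.
As $T_v$ is pro-cyclic, this means $T_v \cap N = 1$.
Thus $N_0 = 1$ and $X_S(L) = N^{\ab}$.

By \eqref{eq:Euler}, the group $\Pi_{\Sigma}$ has a presentation with $d$ generators and $d - 1$ relations.
Lemma \ref{lem:Fox} gives an exact sequence
\[
\Lambda^{d-1} \xrightarrow{\ \alpha\ } \Ker \beta \to X_S(L) \to 0.
\]
Here $\Ker \beta \subset \Lambda^d$ has rank $d-1$, because $\beta \neq 0$, and $X_S(L)$ has rank zero.
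Hence $\Ker \alpha$ is a submodule of rank zero in a free module, so $\alpha$ is injective.
The resulting short exact sequence splits, because $\Ext^1_{\Lambda}(X_S(L), \Lambda) = 0$.
Therefore $X_S(L)$ embeds in $\Lambda^d$, and having rank zero, it vanishes.
\end{proof}

The next proposition is classical (cf.~\cite[Chap.~XI, \S 3]{NSW08}).
We derive it from \eqref{eq:Euler} and \eqref{eq:PT}.

\begin{prop}\label{prop:free}
If $\mu_S = 0$, then $\Phi_{\Sigma}$ is a free pro-$p$ group of rank $\lambda_S + \# S_{\ram}^S$, and the elements $\tau_v$ $(v \in S_{\ram}^S)$ form part of a basis.
\end{prop}

\begin{proof}
The statement depends only on $K$.
After replacing $F$ by a layer of $K/F$, we may therefore assume that $\Gamma$ fixes each $v \in S_{\ram}^S$.
The map
\[
\rho: H^1(\Phi_{\Sigma}) \to \bigoplus_{v \in S_{\ram}^S} \F_p, \qquad \chi \mapsto (\chi(\tau_v))_v
\]
has kernel $H^1(\Phi_S) = \Hom(X_S(K), \F_p)$, which is finite since $\mu_S = 0$.
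So $H^1(\Phi_{\Sigma})$ is finite, and its $\Gamma$-coinvariants have the same dimension as its $\Gamma$-invariants, namely $h^1(\Pi_{\Sigma}) - 1$.
By \eqref{eq:Euler}, the injection in the Hochschild--Serre sequence
\[
0 \to H^1(\Phi_{\Sigma})_{\Gamma} \to H^2(\Pi_{\Sigma}) \to H^2(\Phi_{\Sigma})^{\Gamma} \to 0
\]
is thus an isomorphism.
Hence $H^2(\Phi_{\Sigma})^{\Gamma} = 0$.
As $\Gamma$ is pro-$p$, we get $H^2(\Phi_{\Sigma}) = 0$, so $\Phi_{\Sigma}$ is free.
The same argument shows that $\Phi_S$ is free, so $\dim \Ker \rho = \lambda_S$.

It remains to see that $\rho$ is surjective, for then the rank is as stated and the $\tau_v$ are independent in the Frattini quotient.
For $v \in S_{\ram}^S$, the field $K_v$ is the unramified $\Z_p$-extension of $F_v$.
Hence $H^2(K_v) = 0$ and $H^1(K_v) = H^1(T_v) \simeq \F_p$, with trivial $\Gamma$-action.
The local Hochschild--Serre sequence gives $H^1(K_v) \simeq H^2(F_v)$, compatibly with $H^1(\Phi_{\Sigma})_{\Gamma} \simeq H^2(\Pi_{\Sigma})$.
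So $\rho$ is surjective by \eqref{eq:PT}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:vanish}, we must decide when $X_S(L) = 0$.
If it is zero, then $M_S(K) \subset L$, so $X_S(K)$ is a quotient of the finitely generated group $\cH$, and $\mu_S = 0$.
We may therefore assume $\mu_S = 0$.
By \eqref{eq:X}, the task is to show that $N = N_0$ exactly when (i) or (ii) holds.
We apply Proposition \ref{prop:free}.

Suppose $\lambda_S + \# S_{\ram}^S \geq 2$, so that (i) and (ii) both fail.
Take a basis of $\Phi_{\Sigma}$ containing the $\tau_v$.
Map two of its members to the generators $a, b$ of the group $P$ in Lemma \ref{lem:free_prod}, and the others to $1$.
This surjection kills every $\tau_v^p$, hence kills $N_0$ by \eqref{eq:proper}.
So $\Phi_{\Sigma}/N_0$ does not have finite rank.
Since $\Phi_{\Sigma}/N = \cH$ does, we have $N \neq N_0$.

Suppose $\lambda_S = 0$ and $\# S_{\ram}^S \leq 1$.
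Then either $S_{\ram}^S = \emptyset$ and $\Phi_{\Sigma} = 1$, or $S_{\ram}^S = \{v\}$ and $\Phi_{\Sigma} = T_v \simeq \Z_p$.
In both cases $N = N_0$.
Moreover, (i) holds if $\cH$ is finite, and (ii) holds otherwise.

Finally, suppose $\lambda_S = 1$ and $S_{\ram}^S = \emptyset$, so that (i) fails.
Then $\Phi_{\Sigma} \simeq \Z_p$ and $N_0 = 1$.
So $N = N_0$ if and only if $\cH \simeq \Z_p$, which is equivalent to (ii).
\qed

\section{Results for CM-fields}\label{sec:CM}

We turn to Theorem \ref{thm:main_CM}, in the notation of \S \ref{ss:intro_CM}, and put $X = X(\cL)^-$.
For a number field $k$, we identify $X(k)$ with the $p$-part of the ideal class group.

\subsection{Capitulation and the $\mu$-invariant}\label{ss:mu}

We need two known lemmas.
For the first, compare \cite[Lemma 3.4]{HS05}; the second is a case of Jannsen's description of $\Ext$ groups \cite[\S 2]{Jan89}.

\begin{lem}\label{lem:descent}
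Let $U$ be a closed normal subgroup of $\cG$, with fixed field $E \subset \cL$.
The natural map $X_U \to X(E)^-$ is surjective.
For $U = \cH$, its kernel is finitely generated over $\Z_p$.
\end{lem}

\begin{proof}
Let $M/\cL$ be the unramified abelian extension with group $X$, and put $W = \Gal(M/E)$.
Complex conjugation acts on the exact sequence
\[
H_2(U, \Z_p) \to X_U \to W^{\ab} \to U^{\ab},
\]
and it acts trivially on the outer terms, so $X_U = (W^{\ab})^-$.
The unramified extension of $E$ with group $X(E)^-$ lies in $M$.
Hence $X(E)^-$ is the quotient of $(W^{\ab})^-$ by the images of the inertia groups of $W$.
These groups embed in $U$, so they are finitely generated.
When $E = \cK$, only finitely many primes of $E$ contribute.
\end{proof}

\begin{lem}\label{lem:limit}
Let $M$ be a finitely generated $\Lambda$-module with $\Ext^1_{\Lambda}(M, \Lambda) = 0$.
Then $\varinjlim_U M_U$ is $\Z_p$-torsion-free.
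Here $U$ runs over the open normal subgroups of $\cG$, and for $V \subset U$ the map $M_U \to M_V$ is given by $\sum_{g \in U/V} g$.
\end{lem}

\begin{proof}
The limit is $C \otimes_{\Lambda} M$, where $C = \varinjlim_U \Z_p[\cG/U]$.
We may identify $C$ with the module of locally constant functions $\cG \to \Z_p$, so $C[1/p]/C$ is the Pontryagin dual $\Lambda^{\vee}$.
The torsion subgroup of $C \otimes_{\Lambda} M$ is the kernel of the map to $C[1/p] \otimes_{\Lambda} M$, hence a quotient of $\Tor_1^{\Lambda}(\Lambda^{\vee}, M)$.
If $Q_{\bullet}$ is a resolution of $M$ by finitely generated free modules, then $\Lambda^{\vee} \otimes_{\Lambda} Q_{\bullet} \simeq \Hom_{\Lambda}(Q_{\bullet}, \Lambda)^{\vee}$.
So this $\Tor$ group is $\Ext^1_{\Lambda}(M, \Lambda)^{\vee} = 0$.
\end{proof}

\begin{prop}\label{prop:mu}
If $X$ is pseudo-null, then $\mu^- = 0$.
\end{prop}

\begin{proof}
It suffices to bound the number of generators of $X(k)^-$ as $k$ runs over the layers of $\cK/\cF$, since $X(\cK)^- = \varprojlim_k X(k)^-$ is then finitely generated over $\Z_p$.
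By Lemma \ref{lem:descent}, the number $c = \dim_{\Q_p}(\Q_p \otimes_{\Z_p} X_{\cH})$ is finite.
Put $U = \Gal(\cL/k)$.
Then $X_U$ is a finitely generated $\Z_p$-module of rank at most $c$, and it surjects onto $X(k)^-$.
Let $B \subset X(k)^-$ be the image of its torsion subgroup, so that $X(k)^-/B$ can be generated by $c$ elements.

By Lemma \ref{lem:limit}, the torsion subgroup of $X_U$ dies in $X_V$ for some open normal subgroup $V = \Gal(\cL/k') \subset U$.
The map $X_U \to X_V$ induces the map $X(k)^- \to X(k')^-$ given by extension of ideals.
So $B$ capitulates in $k'$, and the usual embedding of the capitulation kernel into the cohomology of units gives
\[
B \hookrightarrow H^1(U/V, \cO_{k'}^{\times} \otimes \Z_p)^- = H^1(U/V, (\cO_{k'}^{\times} \otimes \Z_p)^-).
\]
As $k'$ is a CM-field, $(\cO_{k'}^{\times} \otimes \Z_p)^-$ is the cyclic group of $p$-power roots of unity in $k'$.
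A cocycle is determined by its values on generators of $U/V$, so $B$ is a subquotient of a product of $\rk \cG$ cyclic groups.
Thus $X(k)^-$ can be generated by $c + \rk \cG$ elements.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main_CM}}\label{ss:pf_CM}

By Proposition \ref{prop:mu}, we may assume $\mu^- = 0$.
Then $X$ is finitely generated over $\Z_p[[\cH]]$, by Lemma \ref{lem:descent} and Nakayama's lemma.
Choose an open normal uniform subgroup $\cH_0$ of $\cH$; it is trivial if $\cH$ is finite.
Let $\cK_n \subset \cL$ be the fixed field of $\cH_n = \cH_0^{p^n}$, and put $d_n = [\cK_n : \cK]$.
We quote three standard results.

\begin{itemize}
\item[(a)]
A $\Lambda$-module $M$ that is finitely generated over $\Z_p[[\cH]]$ is pseudo-null if and only if $(\rank_{\Z_p} M_{\cH_n})/d_n \to 0$.
Indeed, both conditions say that $M$ has rank zero over $\Z_p[[\cH_0]]$, by theorems of Venjakob and of Harris and Howson respectively (see \cite[Lemmas 3.1 and 3.3]{HS05} and \cite[Theorem 2.1]{BLLS}).
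When $\cH$ is finite, both simply say that $M$ is finite.

\item[(b)]
We have $X(\cK_n)^- \simeq \Z_p^{\lambda_n}$, where
\begin{equation}\label{eq:Kida}
\frac{\lambda_n - \delta}{d_n} = \lambda^- - \delta + \sum_{v \in S_{\ram}^-} \Bigl(1 - \frac{1}{e_{v,n}}\Bigr)
\end{equation}
and $e_{v,n}$ is the ramification index of $v$ in $\cK_n/K$.
This is Kida's theorem \cite{Kid80}, together with the absence of nonzero finite submodules \cite[Proposition 13.28]{Was97}.

\item[(c)]
If $\delta = 1$, Kummer theory gives $\lambda^- = \lambda_{S_p}$ and $\mu^- = \mu_{S_p}$ \cite[(11.4.4)]{NSW08}.
\end{itemize}

Suppose that one of (i), (ii), (iii) holds.
The right side of \eqref{eq:Kida} is then at most zero, and it is negative in case (i).
So $\lambda_n = 0$ in cases (i) and (iii), and $X = \varprojlim_n X(\cK_n)^-$ vanishes.
In case (ii), we have $\lambda_n \leq 1$, so $X$ is pro-cyclic.
As $d_n \to \infty$, it is pseudo-null by (a).

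Conversely, suppose that $X$ is pseudo-null.
Then $\lambda_n/d_n \to 0$ by (a) and Lemma \ref{lem:descent}.
Let $e_v \leq \infty$ be the ramification index of $v$ in $L/K$.
With the convention $1/\infty = 0$, the limit of \eqref{eq:Kida} is
\[
\lambda^- + \sum_{v \in S_{\ram}^-} \Bigl(1 - \frac{1}{e_v}\Bigr) = \delta \Bigl(1 - \frac{1}{\# \cH}\Bigr).
\]
Each term of the sum is at least $2/3$, since $e_v \geq p$.
If $\delta = 0$, we get (iii).
If $\delta = 1$ and $\cH$ is finite, the right side is less than $1$, and we get (i).

If $\delta = 1$ and $\cH$ is infinite, the right side is $1$, so $\lambda^- + \# S_{\ram}^- = 1$.
At a prime of $K$ not above $p$ that ramifies in $L$, the residue field contains the $p$-th roots of unity, so the prime splits in $\cK$.
Thus $S_{\ram}^- = S_{\ram}^{S_p}$.
By (c) and Proposition \ref{prop:free} with $S = S_p$, the group $\cH$ is a quotient of $\Z_p$.
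Hence $\dim \cG = 2$, and we get (ii).
\qed

\subsection{The work of Hachimori--Sharifi and Kataoka}

The passage to the limit in Kida's formula is taken from Hachimori--Sharifi.
They assume that $\mu^- = 0$ and that $\cG$ is torsion-free of dimension at least two, and they obtain the exact $\Z_p[[\cH]]$-rank of $X$ \cite[Theorem 1.2]{HS05}.
We need only the surjectivity of $X_{\cH_n} \to X(\cK_n)^-$, and keeping the terms $1/e_v$ and $1/\# \cH$ covers all $\cG$.

Kida's formula presupposes $\mu^- = 0$, so it cannot show that this condition is necessary.
Kataoka proves the necessity by a duality of Selmer complexes, which reduces Theorem \ref{thm:main_CM} to Theorem \ref{thm:main} and to a variant of it for non-trivial even characters \cite[\S\S 3.5 and 4.1]{Kat24}.
Proposition \ref{prop:mu} lets us dispense with both the duality of complexes and the variant.

\medskip
\noindent
{\small {\em Note on \S \ref{ss:mu}.}
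The general link between pseudo-nullity and capitulation is well known for $\Z_p^d$-extensions, through work of Greenberg, Ozaki, and Lannuzel--Nguyen Quang Do.
For a recent treatment see S.~Fujii, {\em On capitulations and pseudo-null submodules in certain $\Z_p^d$-extensions}, arXiv:2406.03759.}

\end{document}
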